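# Coherent-state path integrals of quantum gases beyond the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the continuum limit of the discretized coherent-state path integral for quantum gases in a periodic box, without expanding in the interaction. Consider bosons with a smooth potential $\tilde V(q)\ge0$, and any operator ordering between Weyl and anti-normal. We prove that the path integral converges to the exact partition function of a gas with the screened potential $\tilde V/(1+\chi\tilde V)$. The constant $\chi$ depends on how the time step $\delta$ and the momentum cutoff $K$ are removed. The path integral thus reproduces the Hamiltonian approach if and only if $\chi=0$. This always holds in one dimension, and it holds in $D=2,3$ exactly when $\delta K^D\to0$. If the momentum cutoff is removed first, the anti-normal integral has $\chi=m/2\pi\hbar^2$ in two dimensions and describes an ideal gas in three. We give the counterterm that restores agreement and prove an analogous result for the BCS model.

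## 1 Introduction

The partition function of a quantum gas can be written as a trace over Fock space or as an integral over coherent-state paths. The second form underlies most field-theoretic treatments of superfluids and superconductors, so one needs to know when the two agree. For a gas in continuous space, the path integral requires both a time step and a momentum cutoff, and both must eventually be removed.

The limit of vanishing time step has been much discussed since the counterexamples of Wilson and Galitski [2–6]. Salasnich and Vianello [1] showed how to obtain the Hamiltonian result for the Bose gas and the BCS superconductor with finite-range interactions, within the Gaussian approximation. They also noted that all operator orderings give the same limit for a fixed set of modes. In that setting, Urbański [7] has since argued that the Weyl symbol with a frequency cutoff is correct for every polynomial Hamiltonian. Rigorous constructions exist for finitely many modes and for lattice bosons [8–11], and for fields as an iterated limit [12]. In continuous space, Fröhlich, Knowles, Schlein and Sohinger [13] justified an auxiliary-field representation in which the matter fields are integrated out, treating the quartic functional integral itself as formal. To our knowledge, the joint limit of the two cutoffs in that integral has not been determined.

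Here we compute this limit. For the Bose gas we extend the equivalence of Ref. [1] to the fully interacting theory, at every coupling and temperature, and find the exact condition under which it holds. When the condition fails, the limit still exists, but it describes a different two-body potential, which depends on the ordering. The mechanism is a spurious compressibility of the discretized vacuum. A similar term is known from the naive coupling of a chemical potential in lattice gauge theory [14]. Our proof combines the Hubbard–Stratonovich (HS) transformation, used much as in Refs. [5, 11, 13], with Chernoff's product formula [15], used for anti-normal integrals in Ref. [12].

## 2 Coherent-state path integrals

We set $\hbar=1$ and work in a periodic box of side $L$ in $D\le3$ dimensions. Fix $\kappa>0$ and let $h=-\nabla^2/2m+\kappa$, with eigenvalues $h_k=\epsilon_k+\kappa$ and $\epsilon_k=k^2/2m$. Let $P$ project onto the plane waves with $|k|\le K$. For a one-particle operator $R$, we write $\Gamma(R)$ for the operator acting as $R^{\otimes N}$ on $N$ particles.

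### 2.1 Discretized action

Take $M$ time slices of length $\delta=\beta/M$, with fields $\Psi_j(x)=L^{-D/2}\sum_{|k|\le K}a_{kj}e^{ikx}$ and $\Psi_0=\Psi_M$. With the shift $(\mathsf s\Psi)_j=\Psi_{j-1}$, the action and the measure are

$$
S=\sum_{j=1}^M\Big[\big(\Psi_j,(\partial\Psi)_j\big)+\delta H(\Psi_j^*,\Psi_j)\Big],\qquad \partial=\frac{1-\mathsf s}{\vartheta+(1-\vartheta)\mathsf s},\tag{2.1}
$$

$$
\mathcal D\Psi^*\mathcal D\Psi=\det[\vartheta+(1-\vartheta)\mathsf s]^{-1}\prod_{j,k}\frac{da^*_{kj}\,da_{kj}}{2\pi i}.\tag{2.2}
$$

The parameter $\vartheta\in[\frac12,1]$ labels the ordering. The value $\vartheta=1$ gives the anti-normal integral [4, 7]. The value $\vartheta=\frac12$, with $M$ odd, gives the Weyl integral [7, 8]. The Hermitian part of $\partial$ is nonnegative throughout this range.

***Normal ordering***—The normal-ordered slicing uses $H(\Psi_j^*,\Psi_{j-1})$ and is not absolutely convergent for repulsive bosons. On the uniform path $\Psi_j=re^{2\pi i\ell j/M}$, its quartic term is a positive multiple of $r^4e^{-4\pi i\ell/M}$. For $M\ge3$ and a suitable $\ell$ this has negative real part, so the integrand grows without bound in an open cone.

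***Removal of the cutoffs***—All limits are taken along a sequence with $M,K\to\infty$. For $\vartheta=1$ the sequence is arbitrary. For $\vartheta<1$ we assume that $\delta\epsilon_K$ stays bounded. The positive constants $C,c$ are independent of $M$ and $K$, and estimates are meant for all sufficiently late terms of the sequence.

### 2.2 Gaussian path integrals

If the matrices $Y_j$ have positive-definite Hermitian part, then

$$
\int\mathcal D\Psi^*\mathcal D\Psi\,e^{-\sum_j(\Psi_j,(\partial\Psi)_j+Y_j\Psi_j)}
=\frac{\mathrm{Tr}[\Gamma(R_M)\cdots\Gamma(R_1)]}{\prod_j\det(1+\vartheta Y_j)},\qquad R_j=\frac{1-(1-\vartheta)Y_j}{1+\vartheta Y_j}.\tag{2.3}
$$

To prove this, note that $(\partial+Y)[\vartheta+(1-\vartheta)\mathsf s]=(1+\vartheta Y)(1-R\mathsf s)$ and that $\det(1-R\mathsf s)=\det(1-R_M\cdots R_1)$. Moreover, for $f=(1+\vartheta Y)f'$,

$$
\|f\|^2-\|Rf\|^2=2\,\mathrm{Re}(f',Yf')+(2\vartheta-1)\|Yf'\|^2.\tag{2.4}
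$$

Hence $\|R_j\|<1$, and the identity $\det(1-R)^{-1}=\mathrm{Tr}\,\Gamma(R)$ applies.

## 3 Path integrals in frequency space

### 3.1 Compressibility of the discretized vacuum

Let $g=P(1+\vartheta\delta h)^{-1}$, whose eigenvalues $g_k$ vanish for $|k|>K$. For the ideal gas $Y_j=\delta h$, and the denominator of Eq. (2.3) contributes a vacuum factor $(\det g)^M$, with the determinant taken on the range of $P$. Its derivatives with respect to the chemical potential $-\kappa$ involve

$$
\rho_\delta=\frac{\vartheta}{L^D}\sum_kg_k,\qquad
\chi_\delta(q)=\frac{\vartheta^2\delta}{L^D}\sum_kg_kg_{k+q},\qquad
\chi'_\delta(q)=\frac{\vartheta^3\delta}{L^D}\sum_kg_k^2g_{k+q}.\tag{3.1}
$$

We write $\chi_\delta=\chi_\delta(0)$ and $\chi'_\delta=\chi'_\delta(0)$. The quantity $\rho_\delta$ is the vacuum density. The quantity $\chi_\delta$ is the vacuum part of the bubble

$$
\frac1{\beta L^D}\sum_{k,n}\big[\partial(\omega_n)/\delta+h_k\big]^{-2},
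$$

where $\partial(\omega_n)$ is the value of $\partial$ at $\mathsf s=e^{i\omega_n\delta}$. Each mode contributes only $O(\delta)$ to $\chi_\delta$, but the number of modes diverges.

**Lemma.** *The following statements hold.*

(a) $\chi'_\delta(q)\le\chi_\delta(q)\le\chi_\delta\le C\min(\delta K^D,\delta^{1-D/2})$.

(b) *For fixed $q$, both $\chi_\delta(q)-\chi_\delta$ and $\chi'_\delta(q)-\chi'_\delta$ are $o(\chi_\delta)$.*

(c) $\chi_\delta(q)\ge c(1+|q|)^{-2}\chi_\delta$ *for* $|q|\le K/2$.

*Proof.* Part (a) follows from $g_k\le1$, the Cauchy–Schwarz inequality and comparison with an integral.

The function $(1+\vartheta\delta h_k)^{1/2}$ is at least $1$ and is Lipschitz in $k$ with constant $C\sqrt\delta$. Hence $g_{k+q}/g_k$ lies between $(1+C\sqrt\delta|q|)^{\pm2}$ when both momenta are inside the cutoff. The shell $K-|q|<|k|\le K$ contains a vanishing fraction of the modes. Since $g_k$ decreases with $|k|$, it carries at most the same fraction of $\sum g_k^2$. Thus $\sum(g_{k+q}-g_k)^2=o(\sum g_k^2)$, and Cauchy–Schwarz gives (b).

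For (c), keep only the terms with $|k|\le K/2$. By monotonicity, these carry at least a fixed fraction of $\sum g_k^2$. ∎

### 3.2 Dependence on the dimension

We assume that $\chi_\delta\to\chi$ and $\chi'_\delta\to\chi'$ in $[0,\infty]$, which is always true along a subsequence. The slow variation of $g_k$ lets us replace the sums by integrals, with relative error $o(1)$. This gives

$$
\chi=\begin{cases}
0, & D=1,\\[1ex]
\dfrac{m\vartheta}{2\pi}\,\dfrac{\vartheta\gamma}{1+\vartheta\gamma},\quad \gamma=\lim\delta\epsilon_K\in[0,\infty], & D=2,\\[2ex]
\dfrac{\vartheta^2}{6\pi^2}\lim\delta K^3\in[0,\infty], & D=3.
\end{cases}\tag{3.2}
$$

***Sharp frequency cutoff***—The same effect appears without time slicing. Restrict the ordinary Matsubara sum to $|\omega_n|<\Lambda$, with $\Lambda$ halfway between two frequencies. Applying the midpoint rule to the omitted terms gives

$$
\frac1\beta\Big(\sum_{|\omega_n|<\Lambda}-\sum_{n}\Big)\frac1{(h_k-i\omega_n)^2}=\frac{\Lambda}{\pi(h_k^2+\Lambda^2)}+O\big((h_k^2+\Lambda^2)^{-3/2}\big).
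$$

Summed over all $k$ and divided by $L^D$, this excess vanishes for $D=1$, tends to $m/4\pi$ for $D=2$, and grows like $\sqrt\Lambda$ for $D=3$. This is only a one-loop statement. The theorems below concern the action (2.1).

## 4 Interacting Bose gas

### 4.1 Hamiltonian approach

Let $V(x)=L^{-D}\sum_q\tilde V(q)e^{iqx}$ be smooth, with $\tilde V(q)=\tilde V(-q)\ge0$ and $\tilde V(0)>0$. On the $N$-particle sector,

$$
\hat{\mathscr H}[V,\mu]=\sum_{i=1}^N\Big(-\frac{\nabla_i^2}{2m}-\mu\Big)+\sum_{i<j}V(x_i-x_j).\tag{4.1}
$$

Since $\tilde V\ge0$, the interaction is at least $\tilde V(0)N^2/2L^D-V(0)N/2$. Hence $\mathcal Z[V,\mu]=\mathrm{Tr}\,e^{-\beta\hat{\mathscr H}}$ is finite for all $\beta$ and $\mu$. Combining this bound with the trial state that has all particles at $k=0$ gives

$$
\ln\mathcal Z[V,\mu]=\frac{\beta L^D\mu^2}{2\tilde V(0)}+O(\mu),\qquad\mu\to\infty.\tag{4.2}
$$

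### 4.2 Path integral approach

Fix a real number $n_*$, put $\rho=\rho_\delta+n_*$, and use the symbol

$$
H=(\Psi,h\Psi)+\frac12\iint d^Dx\,d^Dy\,\big(|\Psi(x)|^2-\rho\big)V(x-y)\big(|\Psi(y)|^2-\rho\big).\tag{4.3}
$$

Up to a constant, this is the usual quartic symbol with bare chemical potential $\rho\tilde V(0)-\kappa$. The subtraction of $\rho_\delta$ removes the Hartree energy of the vacuum density. We also remove the vacuum energy by defining

$$
\mathcal Z_{M,K}=z^{-M}\int\mathcal D\Psi^*\mathcal D\Psi\,e^{-S},\qquad
z=\int\prod_{|k|\le K}\frac{da_k^*\,da_k}{2\pi i\vartheta}\,e^{-\|\Psi\|^2/\vartheta-\delta H}>0.\tag{4.4}
$$

Both integrals converge absolutely.

**Theorem 1.** *For $\chi<\infty$, set*

$$
\tilde W(q)=\frac{\tilde V(q)}{1+\chi\tilde V(q)},\qquad
\mu=-\kappa+\tilde W(0)\,n_*+\big[\chi'\tilde W(0)-\vartheta\big]W(0),\tag{4.5}
$$

*where $W(0)$ is the real-space potential at the origin. For $\chi=\infty$, set $W=0$ and $\mu=-\kappa$. Then $\mathcal Z_{M,K}=\mathrm{Tr}\,\hat T^M$, with the transfer operator $\hat T$ of Eq. (4.8), and*

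$$
\big\|\hat T^M-e^{-\beta\hat{\mathscr H}[W,\mu]}\big\|_1\longrightarrow0.\tag{4.6}
$$

*In particular, $\mathcal Z_{M,K}\to\mathcal Z[W,\mu]$.*

Here $\|A\|_p=(\mathrm{Tr}|A|^p)^{1/p}$. For finite $\chi$, every $\mu$ can be reached by choosing $n_*$. We draw the consequences before giving the proof.

***Condition for equivalence***—If $\chi=0$, then $W=V$, and the path integral gives the exact partition function and Gibbs state at any coupling. If $0<\chi<\infty$, Eq. (4.2) shows that no shift of the chemical potential or of the vacuum energy turns $\mathcal Z[W,\cdot]$ into $\mathcal Z[V,\cdot]$. The same is true for $\chi=\infty$, since the ideal-gas partition function diverges at $\mu=0$. By Eq. (3.2), the two approaches agree **if and only if $D=1$ or $\delta K^D\to0$**.

***Two dimensions***—When $\delta\epsilon_K$ has a nonzero limit, different orderings give different two-body potentials. For $\vartheta=1$ and $\delta\epsilon_K\to\infty$,

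$$
\frac1{\tilde W(q)}=\frac1{\tilde V(q)}+\frac m{2\pi},
$$

independently of $\beta$, $L$ and the shape of the potential.

***Three dimensions***—If $\delta K^3\to\infty$, the interaction disappears. This happens, for example, when $K=\delta^{-2/5}$, although $\delta\epsilon_K\to0$ in that case. It is therefore not enough for the time step to resolve every one-particle energy.

***Counterterm***—If $\chi\max\tilde V<1$, using the bare potential $\tilde V/(1-\chi\tilde V)$ in Eq. (4.3) restores $W=V$. Otherwise no bare potential in our class can do so, because Eq. (4.5) forces $\tilde W<1/\chi$.

### 4.3 Proof of Theorem 1

***HS transformation***—Let $\mathbb E$ denote the average over a real Gaussian field $\xi(x)=\sum_q\xi_qe^{iqx}$ with covariance $V(x-y)$, so that $\mathbb E|\xi_q|^2=\tilde V(q)/L^D$. On each slice we use $e^{-\frac\delta2\iint fVf}=\mathbb E\,e^{-i\sqrt\delta\int\xi f}$ with $f=|\Psi|^2-\rho$. Define

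$$
Y=P(\delta h+i\sqrt\delta\,\xi)P,\qquad X=\vartheta\sqrt\delta\,g^{1/2}\xi g^{1/2}.\tag{4.7}
$$

Then $\det(1+\vartheta Y)=\det(1+iX)/\det g$ and $\mathrm{Tr}X=\sqrt\delta\rho_\delta\int\xi$. Equation (2.3) gives $\mathcal Z_{M,K}=\mathrm{Tr}\,\hat T^M$, where

$$
\hat T=\frac{\mathbb E[w\,\Gamma(R)]}{\mathbb E[w]},\qquad
w=\frac{e^{i\,\mathrm{Tr}X+i\sqrt\delta\,n_*\int\xi}}{\det(1+iX)}.\tag{4.8}
$$

We extend $R$ by zero outside the range of $P$. The exchange of $\mathbb E$ and the trace is justified by Eq. (4.17) below and Hölder's inequality.

***Screening***—Since $X$ is Hermitian, $|w|\le1$, and $w=e^{-\frac12\mathrm{Tr}X^2}e^{u+iv}$ with

$$
u=\tfrac12\mathrm{Tr}[X^2-\ln(1+X^2)]\ge0,\qquad
v=\mathrm{Tr}[X-\arctan X]+\sqrt\delta\,n_*\!\int\xi.\tag{4.9}
$$

The function $u$ is even in $\xi$, and $v$ is odd. The key observation is that

$$
\mathrm{Tr}X^2=L^D\sum_q\chi_\delta(q)|\xi_q|^2
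$$

is quadratic in $\xi$ and need not be small. We absorb it into the Gaussian measure. The new average $\langle\cdot\rangle$ has covariance and normalization

$$
\tilde W_\delta(q)=\frac{\tilde V(q)}{1+\chi_\delta(q)\tilde V(q)},\qquad
A=\mathbb E\,e^{-\frac12\mathrm{Tr}X^2}=\prod_q\big[1+\chi_\delta(q)\tilde V(q)\big]^{-1/2}.\tag{4.10}
$$

Thus $\hat T=\langle e^{u+iv}\Gamma(R)\rangle/\langle e^{u+iv}\rangle$. By part (b) of the Lemma and $\tilde W_\delta\le\tilde V$, we have $W_\delta\to W$ uniformly in $x$.

***Size of the field***—Put

$$
\lambda=1+\chi_\delta\le C\delta^{-1/2},\qquad
\nu=\sum_q(1+|q|)^4|\xi_q|,\qquad\eta=\lambda^{1/3}\nu .
$$

Multiplication by $\xi$ has norm at most $C\nu$ on the Sobolev spaces $H^s$ with $0\le s\le4$. We claim that

$$
\mathbb E\,e^{c\nu^2}\le C,\qquad\langle e^{c\eta^2}\rangle\le C.\tag{4.11}
$$

Under either average, $\nu=\sum_qb_q|\zeta_q|$ with standard real or complex Gaussians $\zeta_q$. By convexity, the mean of $\exp[\nu^2/4(\sum b_q)^2]$ is at most $\sqrt2$. This proves the first bound.

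For the second, note that $\lambda\tilde W_\delta(q)\le C(1+|q|)^3$. For $|q|\le K/2$ this follows from part (c) of the Lemma, and otherwise from $\chi_\delta\le C\delta K^D$. Therefore

$$
\tilde W_\delta\le\tilde V^{1/3}\tilde W_\delta^{2/3}\le C\lambda^{-2/3}(1+|q|)^2\tilde V^{1/3}.
$$

The rapid decay of $\tilde V$ gives $\sum b_q\le C\lambda^{-1/3}$, as required.

We also have $\|X\|\le\sqrt\delta\,\nu$ and $\mathrm{Tr}X^2\le C\lambda\nu^2$. Hence $\mathrm{Tr}|X|^r\le C\delta^{r/2-1}\lambda\nu^r$ for $r\ge3$, and

$$
u\le C\delta\lambda\nu^4\le C\delta\eta^4,\qquad|v|\le C\sqrt\delta\,(1+\eta)^3.\tag{4.12}
$$

***Small and large fields***—Let $\mathcal S$ be the event $\nu\le\delta^{-1/8}$. On $\mathcal S$, Eq. (4.12) gives $u\le C$, and therefore

$$
e^{u+iv}=1+iv+O\big(\delta(1+\eta)^6\big).\tag{4.13}
$$

On the complement we return to the original measure. The inequality $\ln(1+t)\le4t^{1/4}$ gives $A^{-1}\le e^{C\lambda^{1/4}}\le e^{C\delta^{-1/8}}$. Using $|w|\le1$ and Eq. (4.11),

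$$
\big\langle\mathbf 1_{\mathcal S^c}\,e^{u+C\delta\nu^2}\big\rangle
\le A^{-1}\,\mathbb E\big[\mathbf 1_{\mathcal S^c}e^{C\delta\nu^2}\big]\le e^{-c\delta^{-1/4}}.\tag{4.14}
$$

Since $u\ge0$, this also bounds the probability of $\mathcal S^c$ under $\langle\cdot\rangle$. Since $v$ is odd, we conclude that

$$
\langle e^{u+iv}\rangle=1+O(\delta),\qquad\langle\mathbf 1_{\mathcal S}\,e^u\rangle=1+O(\delta).\tag{4.15}
$$

***Bounds on one time step***—We have

$$
R^\dagger R\le(1+\delta h/y^2)^{-1},\qquad
y=\begin{cases}1,&\vartheta=1,\\ C(1+\sqrt\delta\,\nu),&\vartheta<1.\end{cases}\tag{4.16}
$$

For $\vartheta=1$, this follows from $R=g^{1/2}(1+iX)^{-1}g^{1/2}$. For $\vartheta<1$, the boundedness of $\delta\epsilon_K$ gives $\|h^{1/2}f\|\le y\|h^{1/2}f'\|$ in Eq. (2.4). Thus $R^\dagger R\le1-2\delta h/y^2$ on the range of $P$, which implies Eq. (4.16).

To pass to Fock space, we use $\ln\mathrm{Tr}\,\Gamma(B)\le\mathrm{Tr}[B/(1-B)]$ for $0\le B<1$, together with

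$$
\frac1{(1+t)^r-1}\le\min\Big(\frac1{rt},\frac4{r^2t^2}\Big),\qquad r\ge2,\ t>0.
$$

For $b=(1+c\delta h)^{-1}$, we obtain

$$
\mathrm{Tr}\,\Gamma(b)^{M/4}\le C,\qquad\|\Gamma(R)\|_M\le Ce^{C\delta\nu^2}.\tag{4.17}
$$

The first bound, and the second for $\vartheta=1$, follow from $\sum_kh_k^{-2}<\infty$. For $\vartheta<1$, we use instead $\sum_{|k|\le K}h_k^{-1}\le CK\le C\delta^{-1/2}$, which gives $\ln\|\Gamma(R)\|_M\le C\sqrt\delta\,y^2$.

Split $\hat T=\hat T_s+\hat T_l$ by restricting its numerator to $\mathcal S$ and to $\mathcal S^c$. The symmetry $\xi\to-\xi$ shows that $\hat T_s$ is self-adjoint. On $\mathcal S$, $y$ is bounded, so $\|\Gamma(R)\psi\|\le\|\Gamma(b)^{1/2}\psi\|$ for a suitable $c$. Equations (4.14), (4.15) and (4.17) now give

$$
\hat T_s^2\le e^{2C\delta}\,\Gamma(b),\qquad\|\hat T_l\|_M\le e^{-c\delta^{-1/4}}.\tag{4.18}
$$

***The generator***—Let $\psi$ be a symmetrized product of $N$ plane waves. Such vectors span a core of $\hat{\mathscr H}[W,\mu]$. We use the identity

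$$
R=1-Y+\vartheta Y^2-\vartheta^2(1+\vartheta Y)^{-1}Y^3
$$

on the range of $P$, with $\|(1+\vartheta Y)^{-1}\|\le1$. On a fixed plane wave, $Y^3$ is $O(\delta^{3/2}(1+\nu)^3)$, because at most four derivatives fall on $\xi$. Writing $\xi^P_i$ for $P\xi P$ acting on particle $i$, we get

$$
[\Gamma(R)-1]\psi=-i\sqrt\delta\sum_i\xi^P_i\psi-\delta\Big[\sum_i\big(h_i+\vartheta(\xi_i^P)^2\big)+\sum_{i<j}\xi^P_i\xi^P_j\Big]\psi+O\big(\delta^{3/2}(1+\nu)^{3N}\big).
$$

Multiply by Eq. (4.13) and average over $\mathcal S$. The term of order $\sqrt\delta$ is odd and drops out. By Eqs. (4.11), (4.14) and Cauchy–Schwarz, the restriction to $\mathcal S$ can be removed from the remaining terms. Translation invariance gives $\langle v\,\xi(x)\rangle=\langle v\,\xi_0\rangle$, where $\xi_0$ is the zero Fourier mode. Since $P\to1$ strongly,

$$
\frac{1-\hat T_s}\delta\psi=\Big[\sum_i\big(h_i+\vartheta W(0)\big)+\sum_{i<j}W(x_i-x_j)-N\frac{\langle v\,\xi_0\rangle}{\sqrt\delta}\Big]\psi+o(1).\tag{4.19}
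$$

If $\chi=\infty$, Eq. (4.12) gives $|\langle v\,\xi_0\rangle|/\sqrt\delta\le C\lambda^{-1/3}\to0$. If $\chi<\infty$, we write

$$
v=\sqrt\delta\,n_*L^D\xi_0+\tfrac13\mathrm{Tr}X^3+O(\delta^{3/2}\eta^5).
$$

Gaussian integration by parts, with $\partial X/\partial\xi_0=\vartheta\sqrt\delta\,g$, then yields

$$
\frac{\langle v\,\xi_0\rangle}{\sqrt\delta}=\tilde W_\delta(0)\Big[n_*+\frac1{L^D}\sum_q\chi'_\delta(q)\tilde W_\delta(q)\Big]+O(\delta)\longrightarrow\tilde W(0)\big[n_*+\chi'W(0)\big].\tag{4.20}
$$

In both cases, the right-hand side of Eq. (4.19) tends to $\hat{\mathscr H}\psi$, where $\hat{\mathscr H}=\hat{\mathscr H}[W,\mu]$.

***Convergence in trace norm***—We use Chernoff's formula in the following form [15]. Suppose that $Q_\delta$ are contractions, that $\hat B\ge0$ is self-adjoint, and that $(1-Q_\delta)\psi/\delta\to\hat B\psi$ on a core of $\hat B$. Then $Q_\delta^M\to e^{-\beta\hat B}$ strongly. Taking $Q=e^{-C\delta}\hat T_s$ and $\hat B=\hat{\mathscr H}+C$, with $C$ large, shows that $\hat T_s^M\to e^{-\beta\hat{\mathscr H}}$ strongly.

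Let $\Pi_E$ be the finite-rank projector onto the Fock states with $\sum_kN_kh_k\le E$. On its complement, $\Gamma(b)\le(1+c\delta E)^{-1}$. From $Q^2\le\Gamma(b)$ and the operator monotonicity of the inverse,

$$
Q^{2M}\le[1+M(1-Q^2)]^{-1}\le[1+M(1-\Gamma(b))]^{-1}.
$$

Hence $\limsup\|Q^M(1-\Pi_E)\|^2\le(1+c\beta E)^{-1}$. Since $E$ is arbitrary and $e^{-\beta\hat{\mathscr H}}$ is compact, the convergence holds in operator norm.

By the min–max principle and Eqs. (4.17)–(4.18), $\mathrm{Tr}|\hat T_s|^{M/2}\le C$. Also, $\mathrm{Tr}\,e^{-\beta\hat{\mathscr H}/2}<\infty$. The $j$-th singular values of $\hat T_s^M$, of $e^{-\beta\hat{\mathscr H}}$, and hence of their difference are therefore at most $C/j^2$. Dominated convergence then gives convergence in trace norm.

Finally, Hölder's inequality and $\|\hat T_s\|_M^M\le C$ give

$$
\|\hat T^M-\hat T_s^M\|_1\le M\|\hat T_l\|_M\big(\|\hat T_s\|_M+\|\hat T_l\|_M\big)^{M-1}\longrightarrow0.
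$$

This proves Eq. (4.6). ∎

## 5 BCS superconductor

### 5.1 Hamiltonian approach

For $N$ fermions of spin $\frac12$, let

$$
\hat H_N[\mathbf V]=-\sum_i\frac{\nabla_i^2}{2m}+\sum_{i<j}V_{\sigma_i\sigma_j}(x_i-x_j).\tag{5.1}
$$

We assume that $\tilde{\mathbf V}(q)$ is a real symmetric $2\times2$ matrix with equal diagonal entries, even in $q$ and rapidly decaying. No sign condition is imposed. The singlet model of Ref. [1] has $\tilde V_{\sigma\sigma'}=(1-\delta_{\sigma\sigma'})\tilde V$. We work at fixed $N$, because an attractive potential can make the grand canonical trace infinite.

### 5.2 Path integral approach

Take $\vartheta=1$ in Eq. (2.1), with Grassmann fields satisfying $\Psi_0=-e^{i\alpha}\Psi_M$ and the standard Berezin measure. The symbol is

$$
H=(\overline\Psi,h\Psi)+\frac12\sum_{\sigma\sigma'}\iint n_\sigma(x)V_{\sigma\sigma'}(x-y)n_{\sigma'}(y),\qquad n_\sigma=\overline\Psi_\sigma\Psi_\sigma+\rho_\delta .
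$$

With $z$ the single-slice integral of $e^{-(\overline\Psi,\Psi)-\delta H}$, define

$$
\mathcal Z^{(N)}_{M,K}=z^{-M}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{-iN\alpha}\int\mathcal D\overline\Psi\,\mathcal D\Psi\,e^{-S}.\tag{5.2}
$$

**Theorem 2.** *Suppose that $\chi<\infty$ and $\chi\max_q\|\tilde{\mathbf V}(q)\|<1$. Then, for every $N$, $\mathcal Z^{(N)}_{M,K}\to e^{\beta\mu N}\,\mathrm{Tr}\,e^{-\beta\hat H_N[\mathbf W]}$, where*

$$
\tilde{\mathbf W}=\tilde{\mathbf V}(1-\chi\tilde{\mathbf V})^{-1},\qquad
\mu=-\kappa-\Big[1+\chi'\big(\tilde W_{\uparrow\uparrow}(0)+\tilde W_{\uparrow\downarrow}(0)\big)\Big]W_{\uparrow\uparrow}(0).\tag{5.3}
$$

For the singlet model,

$$
\tilde W_{\uparrow\downarrow}=\frac{\tilde V}{1-\chi^2\tilde V^2},\qquad
\tilde W_{\uparrow\uparrow}=\frac{\chi\tilde V^2}{1-\chi^2\tilde V^2}.
$$

When $\chi=0$, the exact canonical partition function is recovered at any coupling, with no saddle-point approximation. When $\chi>0$, the pairing potential is enhanced and an interaction between equal spins is generated.

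*Proof.* Split $\tilde{\mathbf V}(q)=\tilde{\mathbf V}_+-\tilde{\mathbf V}_-$ into positive and negative parts. Use the two-component field $\xi=\xi^++i\xi^-$, where $\xi^\pm$ are independent real Gaussian fields with covariances $\mathbf V_\pm$. Define $X$, $Y$, $\nu$ and $\mathcal S$ as before, with $\xi_\sigma$ acting on spin $\sigma$.

The Grassmann integral gives $\prod_j\det(1+Y_j)\det(1+e^{i\alpha}R_M\cdots R_1)$. Hence $\mathcal Z^{(N)}_{M,K}=\mathrm{Tr}\,\hat T^M$ on the antisymmetric $N$-particle space, with

$$
\hat T=\Gamma(g^{1/2})\,\hat U\,\Gamma(g^{1/2}),\qquad
\hat U=\frac{\mathbb E\big[w\,\Gamma\big((1+iX)^{-1}\big)\big]}{\mathbb E[w]},\qquad w=\det(1+iX)\,e^{-i\mathrm{Tr}X}.
$$

The determinant cancels all poles in the numerator. The symmetry $\xi\to-\xi^*$ shows that $\hat T$ is self-adjoint.

For each $q$, the vectors $\xi_q^\pm$ lie in orthogonal subspaces. Therefore

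$$
\mathrm{Tr}X^2=L^D\sum_q\chi_\delta(q)\big(|\xi_q^+|^2-|\xi_q^-|^2\big),
$$

and $\mathrm{Tr}X^\dagger X$ is the same sum with a plus sign. Absorbing $e^{\frac12\mathrm{Tr}X^2}$ into the measure gives a Gaussian average whose covariance $\langle\xi\xi\rangle$ is $\tilde{\mathbf V}(1-\chi_\delta(q)\tilde{\mathbf V})^{-1}$. By hypothesis, its normalization is bounded above and below, $\langle e^{c\nu^2}\rangle\le C$, and $\mathbb E\,e^{\frac p2\mathrm{Tr}X^\dagger X}\le C$ for some $p>1$.

For large fields, let $s_j$ be the singular values of $1+iX$. The norm of $\det(1+iX)\,\Gamma((1+iX)^{-1})$ is the product of all but the $N$ smallest $s_j$. Using $s\le e^{(s^2-1)/2}$ and $\sum_j(s_j^2-1)=2\,\mathrm{Re}(i\mathrm{Tr}X)+\mathrm{Tr}X^\dagger X$, we find

$$
\big\|w\,\Gamma\big((1+iX)^{-1}\big)\big\|\le e^{N/2}\,e^{\frac12\mathrm{Tr}X^\dagger X}.
$$

The case $N=0$ bounds $|w|$. By Hölder's inequality, $\mathcal S^c$ contributes $O(e^{-c\delta^{-1/4}})$ to both the numerator and the denominator of $\hat U$.

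On $\mathcal S$ we have $\|X\|\le\frac12$. Expanding the logarithm gives

$$
w=e^{\frac12\mathrm{Tr}X^2}\big[1+iv+O(\delta(1+\nu)^6)\big],\qquad v=-\tfrac13\mathrm{Tr}X^3 .
$$

Also, $\Gamma((1+iX)^{-1})=1-i\sum_iX_i+O(\delta\nu^2)$. The terms of order $\sqrt\delta$ are odd in $\xi$, so $\hat U=1+O(\delta)$ in norm. Thus $\hat T^2\le e^{2C\delta}\Gamma(g)$, which replaces Eq. (4.18).

Since $\|(1+Y)^{-1}\|\le2$ on $\mathcal S$, the expansion leading to Eq. (4.19) applies to Slater determinants of plane waves. The pair term becomes $W_{\sigma_i\sigma_j}(x_i-x_j)$, and $\vartheta W(0)$ becomes $W_{\uparrow\uparrow}(0)$. Integration by parts replaces Eq. (4.20) by

$$
\frac{\langle v\,\xi_\sigma(x)\rangle}{\sqrt\delta}\longrightarrow-\chi'\sum_{\sigma'}\tilde W_{\sigma\sigma'}(0)\,W_{\sigma'\sigma'}(0).
$$

The generator is therefore $\hat H_N[\mathbf W]-\mu N$. The first bound in Eq. (4.17) also holds for fermions, because $1+t\le(1-t)^{-1}$ for $0\le t<1$. The last step of Section 4.3 now applies with $\hat T$ in place of $\hat T_s$. ∎

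## 6 Conclusion

We have found the limit of the discretized coherent-state path integral for the interacting Bose gas and the BCS model in continuous space. It is the exact partition function of a Hamiltonian whose two-body potential is renormalized by a single constant, the compressibility $\chi$ of the discretized vacuum. The agreement found in Ref. [1] at the Gaussian level extends to the full theory precisely when this constant vanishes. In two and three dimensions, the equivalence of orderings valid for a fixed set of modes requires a condition on the two cutoffs.

Our results hold at fixed volume and for smooth potentials. We have not treated contact interactions, the thermodynamic limit or the normal-ordered Grassmann integral. A non-perturbative analysis of the sharp frequency cutoff in continuous space also remains to be done. Section 3.2 suggests that it shows the same dependence on the dimension.
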